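# Partial indices of piecewise constant matrix functions of any size: realization, dimension and transcendence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhardt and Spitkovsky determined the partial indices of piecewise constant $n\times n$ matrix functions with $m$ jumps for $(n,m)=(2,4)$ and $(3,3)$, up to an undecided alternative. We treat all $n$ and $m$, with arbitrary prescribed eigenvalues of the jumps. We determine which index vectors occur. For every vector with gaps at most $m-2$, we compute the dimension of the set on which it occurs and prove that this set is Zariski dense. It follows that the undecided alternative has no algebraic or o-minimal criterion, and that the explicitly solved cases are the only ones with such a criterion. The main step shows that scalar Fuchsian equations with fixed singular points and exponents have Zariski dense monodromy.

## 1. Introduction

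Let $\Gamma\subset\mathbb C$ be a smooth closed positively oriented curve with interior $D_+\ni0$ and exterior $D_-$. Let $G$ be an invertible piecewise constant $n\times n$ matrix function on $\Gamma$ with jumps at $a_1,\dots,a_m$, in this order. We assume $n\ge2$ and $m\ge3$. The matrices
$$M_k=G(a_k-0)G(a_k+0)^{-1}$$
satisfy $M_1\cdots M_m=I$ and determine $G$ up to a constant right factor.

Suppose the singular integral operator $P_\Gamma+GQ_\Gamma$ is Fredholm on $L^p(\Gamma)^n$. Then the eigenvalues of $M_k$ can be written as $e^{-2\pi i\varepsilon_{kj}}$ with $1/p-1<\operatorname{Re}\varepsilon_{kj}<1/p$, and $G$ has a factorization
$$G=G_+\operatorname{diag}(t^{\kappa_1},\dots,t^{\kappa_n})G_-.$$
The *partial indices* $\kappa_1\ge\dots\ge\kappa_n$ have sum $\tau=\sum_{k,j}\varepsilon_{kj}$.

Following [ES], we allow more generally any exponents $\varepsilon_{kj}$ with $\tau\in\mathbb Z$ that are *non-resonant*, meaning $\varepsilon_{ki}-\varepsilon_{kj}\notin\mathbb Z\setminus\{0\}$. The indices $\kappa(M)$ are still defined (Section 2).

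Fix $\Gamma$, the points and the exponents. Put
$$X=\{(M_1,\dots,M_m): M_1\cdots M_m=I,\ M_k\text{ has eigenvalues }e^{-2\pi i\varepsilon_{k1}},\dots,e^{-2\pi i\varepsilon_{kn}}\},$$
$$S_\kappa=\{M\in X:\kappa(M)=\kappa\},\qquad N=\tfrac12(n-1)\big((m-2)n-2\big).$$
An *index vector* is a non-increasing $\kappa\in\mathbb Z^n$ with sum $\tau$. It is *admissible* if $\kappa_j-\kappa_{j+1}\le m-2$ for all $j$. We write $x_+=\max(x,0)$.

An *equation with exponents* $\rho_{kj}$ is a scalar linear differential equation of order $n$ on $\mathbb P^1$ that is nonsingular outside $a_1,\dots,a_m$ and Fuchsian at $a_k$ with local exponents $\rho_{k1},\dots,\rho_{kn}$. Classically, such equations exist if and only if
$$\sum_{k,j}\rho_{kj}=(m-2)\,n(n-1)/2,\tag{1}$$
and they then form an affine space of dimension $N$.

### Previous results

The case $(n,m)=(2,3)$ was solved explicitly by Spitkovsky and Tashbaev [ST]. The indices of an irreducible tuple are always admissible. This is due to Bolibruch; see [ES, Theorem 5.2] and [GS].

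Ehrhardt and Spitkovsky related the vector with all gaps equal to $m-2$ to scalar equations [ES, Theorem 5.4]. Their main results [ES, Corollary 6.5, Theorem 7.8] treat $(2,4)$ and $(3,3)$. The answer is explicit if $n\nmid\tau$. If $n\mid\tau$, two possibilities remain, and deciding between them is a monodromy problem for which they knew no explicit answer.

Later work gives algorithms that start from a Fuchsian system with the given monodromy [R, Gi]. Yépez [Y] treats $n=m=3$ and, for irreducible tuples, arrives at the same undecided alternative.

Two results in other settings are close to ours. Larson and Vemulapalli [LV], together with work of Nollau cited there, obtain analogues of our non-emptiness and dimension statements for line bundles on a *general* spectral curve. Dumas and Kent [DK] prove the analogue of Theorem 2 below for second order equations on a closed surface, using grafting.

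### New results

None of the following statements has a genericity assumption on the points or the exponents.

**Theorem 1.** Let $\kappa$ be an index vector.

**(a)** Cut $\kappa$ into consecutive blocks at all gaps larger than $m-2$. Then $S_\kappa\neq\emptyset$ if and only if the exponents can be distributed among the blocks so that a block of length $r$ receives $r$ exponents from each $a_k$, and the exponents it receives add up to the sum of its entries. In particular, every admissible vector occurs.

**(b)** Let $\kappa$ be admissible and put
$$\lambda_j=(j-1)(m-2)-\kappa_{n+1-j}.$$
Every equation with exponents $\varepsilon_{kj}$ at $a_k$ for $k<m$, and $\varepsilon_{mj}+\lambda_j$ at $a_m$, has its monodromy in $S_\kappa$.

Assume now $(n,m)\ne(2,3)$. Then $X$ is an irreducible variety of dimension $2N+n^2-1$, and the following hold.

**(c)** If $\kappa$ is admissible, then $S_\kappa$ is a locally closed analytic subset of $X$ of pure codimension
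$$c(\kappa)=\sum_{i<j}\min\{(\kappa_i-\kappa_j-1)_+,\ m-2\}.$$

**(d)** $S_\kappa$ is Zariski dense in $X$ if and only if $\kappa$ is admissible.

For example, let $n=3$, $m=4$, $\tau=0$. The admissible vectors $(0,0,0)$, $(1,0,-1)$ and $(2,0,-2)$ occur in codimensions $0$, $1$ and $4$, and all three sets are Zariski dense.

Part (d) rests on the next theorem.

**Theorem 2.** Let $(n,m)\ne(2,3)$ and let $\rho_{kj}$ be any complex numbers satisfying (1). The monodromy tuples of the equations with exponents $\rho_{kj}$, taken in all bases of solutions, are Zariski dense in the variety $X$ of tuples with eigenvalues $e^{-2\pi i\rho_{kj}}$.

These equations have $N$ parameters, whereas $X$ modulo conjugation has dimension $2N$.

Call a set *definable* if it is definable in some o-minimal expansion of the real field. This includes all semialgebraic sets. It also includes every set described by a first-order formula in the real and imaginary parts of the matrix entries, using polynomials, the real exponential and analytic functions restricted to compact boxes.

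**Corollary 3.** Exclude the three explicitly solved cases
$$(n,m)=(2,3);\qquad (n,m)=(2,4),\ \tau\text{ odd};\qquad (n,m)=(3,3),\ 3\nmid\tau .$$
Then $S_\kappa\cap W$ is not definable, for any admissible $\kappa$ and any non-empty Zariski open $W\subset X$.

This applies in particular to both alternatives left open in [ES]. It does not exclude criteria that use, for instance, infinite series or Fredholm determinants.

We can also prescribe arbitrary Jordan forms.

**Theorem 4.** Let $Z$ be a component of the variety of irreducible tuples in $X$ with each $M_k$ in a given conjugacy class $\mathcal C_k$. Put $\nu=\frac12\sum_k\dim\mathcal C_k-n^2+1$. Let $l\in\mathbb Z$, and let $r,s\ge1$ be integers with $s-r=\tau-nl$ and $rs\le\nu$. Then
$$\Big\{M\in Z:\ \sum_j(\kappa_j(M)-l)_+\ge s\Big\}$$
is Zariski dense in $Z$. If $\tau=0$ and $\nu\geq1$, then the set of $M\in Z$ with $\kappa(M)=0$, which corresponds to invertibility of $P_\Gamma+GQ_\Gamma$, is empty or not definable.

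Finally, we extend the analysis of reducible tuples in [ES]. The *slope* of a non-zero invariant subspace or subquotient is the sum of the exponents belonging to it, divided by its dimension. A tuple is *stable* if every proper non-zero invariant subspace has slope less than $\tau/n$.

**Theorem 5.** Every $M\in X$ has an invariant flag whose successive quotients are stable with non-increasing slopes. The index vectors of these quotients are admissible. If $(m-2)(n-2)\le3$, then $\kappa(M)$ is their union, counted with multiplicity.

For $n=m=3$ this gives cases (1)–(8) of [ES, Theorem 7.8]. It also covers $(n,m)=(3,4),(3,5),(4,3),(5,3)$.

**Sources of the method.** The density proof follows the existence proof in Brill–Noether theory due to Kempf and to Kleiman and Laksov (see [ACGH]). The theta class is replaced by the class of Goldman's symplectic form, written as in [AMM, Me]. The idea that this form comes from $K_2$ is taken from Fock and Goncharov [FG]. Its Hodge-theoretic role is familiar from [HRV, Me]. We use it to show that the Porteous class survives on *every* Zariski open set.

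## 2. The bundle of a tuple

This section recalls Deligne's extension [D1] in the conventions of [ES, §3].

For $M\in X$ put $P_k=M_1\cdots M_k$ and $P_0=I$, and normalize $G=P_k^{-1}$ on the arc $(a_k,a_{k+1})$. Let $L_k$ be the unique matrix with eigenvalues $\varepsilon_{kj}$ and $e^{-2\pi iL_k}=M_k$. By Hermite interpolation, $L_k$ is a fixed polynomial in $M_k$.

Let $D=a_1+\dots+a_m$. Define a bundle $\mathcal E_M$ on $\mathbb P^1$ as follows. Away from $D$, its sections are pairs $(f_+,f_-)$ of holomorphic row vectors on the two sides of $\Gamma$, with $f_-=f_+G$ on $\Gamma$. Continuation around $a_k$ multiplies $f_+$ by $M_k^{-1}$ on the right. So the rows of $f_+=(z-a_k)^{L_k}$ define sections near $a_k$, and we declare them to be a frame at $a_k$.

Differentiation gives a logarithmic connection $\nabla$ on $\mathcal E_M$ whose residue at $a_k$ has eigenvalues $\varepsilon_{kj}$. These bundles form a holomorphic family $\mathcal E$ on $X\times\mathbb P^1$. We use four facts.

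**(F1)** $\mathcal E_M\cong\bigoplus_j\mathcal O(-\kappa_j)$.

Indeed, $\kappa(M)$ is the vector of indices of a "system of standard form" [ES, Definition 3.1, Theorems 3.2, 3.4, 3.5]. By that definition, the rows of a solution $Y$ with monodromy $M$ are a frame of $\mathcal E_M$ over $\mathbb C$, and the rows of $\operatorname{diag}(z^{-\kappa_j})Y$ are a frame at $\infty$. Thus
$$h^0(\mathcal E_M(l-1))=\sum_j(l-\kappa_j)_+,\qquad h^1(\mathcal E_M(l-1))=\sum_j(\kappa_j-l)_+.\tag{2}$$
By semicontinuity, $S_\kappa$ is a difference of two closed analytic subsets of $X$.

**(F2)** Every logarithmic connection with monodromy $M$ and residue eigenvalues $\varepsilon_{kj}$ is isomorphic to $(\mathcal E_M,\nabla)$. This follows from non-resonance [ES, Lemma 4.1].

**(F3)** An invariant subspace $V\subset\mathbb C^n$ gives an exact sequence
$$0\to\mathcal E_{\mathbb C^n/V}\to\mathcal E_M\to\mathcal E_V\to0,$$
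and every $\nabla$-invariant subbundle arises in this way.

**(F4)** If $\kappa_j-\kappa_{j+1}>m-2$, then $F=\bigoplus_{i>j}\mathcal O(-\kappa_i)$ is $\nabla$-invariant.

Indeed, the $\mathcal O$-linear map $F\to(\mathcal E_M/F)\otimes\Omega^1(D)$ induced by $\nabla$ vanishes, because $\deg\Omega^1(D)=m-2$. So $M$ has an invariant subspace with indices $\kappa_1,\dots,\kappa_j$, and its slope exceeds $\tau/n$. In particular, stable tuples have admissible indices.

A *lattice* is a bundle $\mathcal E'$ of meromorphic sections of $\mathcal E_M$ which equals $\mathcal E_M$ outside $D$ and on which $\nabla$ is logarithmic. In a local coordinate $t$, put $\theta=t\,d/dt$ at points of $D$ and $\theta=d/dt$ elsewhere. A global section $y$ of $\mathcal E'$ is *cyclic* if $y,\theta y,\dots,\theta^{n-1}y$ is a frame at every point.

Expressing $\theta^ny$ in this frame shows that the entries of a cyclic section are a basis of solutions of a Fuchsian equation with monodromy $M$. Its exponents are the residue eigenvalues of $\mathcal E'$. Conversely, a basis of solutions $y$ of such an equation is a cyclic section of the lattice spanned by $y,\dots,\theta^{n-1}y$.

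## 3. Realization and reduction

**Proof of Theorem 1(b).** Put $d_j=-\kappa_{n+1-j}$. Then $d_1\ge\dots\ge d_n$, and admissibility gives $\lambda_1\le\dots\le\lambda_n$. The prescribed exponents satisfy (1). Let $y$ be a basis of solutions, $M$ its monodromy and $\mathcal E'$ the lattice it generates.

We compare $\mathcal E'$ with $\mathcal E_M$ at a point of $D$, in the manner of Levelt. By the elementary divisor theorem, there are a frame $e_i$ of $\mathcal E_M$ and integers $\ell_1\le\dots\le\ell_n$ such that $e_i'=t^{\ell_i}e_i$ is a frame of $\mathcal E'$. If $\theta e_i=\sum_j b_{ij}e_j$, then
$$\theta e'_i=\sum_j b'_{ij}e'_j,\qquad b'_{ij}=\ell_i\delta_{ij}+t^{\ell_i-\ell_j}b_{ij}.$$
Both $b$ and $b'$ are holomorphic. Hence, with blocks given by equal values of $\ell_i$, the matrix $b(0)$ is block lower triangular and $b'(0)$ is block upper triangular. Their diagonal blocks differ by the scalars $\ell_i$.

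So the exponents of $\mathcal E'$ are those of $\mathcal E_M$, in some order, shifted by the $\ell_i$. By non-resonance, a shifted exponent determines its shift. Therefore all $\ell_i$ vanish at $a_k$ for $k<m$, and $\ell_i=\lambda_i$ at $a_m$.

At $a_m$, make $b'(0)$ upper triangular by constant changes of basis within the blocks. The span of $e'_{j+1},\dots,e'_n$ in the fibre is then invariant under the residue. Since $y(a_m)$ is a cyclic vector for the residue, so is its image in the quotient by this span. Thus the coefficient of $e'_1\wedge\dots\wedge e'_j$ in
$$w_j=y\wedge\theta y\wedge\dots\wedge\theta^{j-1}y$$
is a unit. As a meromorphic section of $\bigwedge^j\mathcal E_M$, therefore, $w_j$ has order exactly $\lambda_1+\dots+\lambda_j$ at $a_m$. It has order zero everywhere else.

Let $F_j\subset\mathcal E_M$ be the subbundle generically spanned by $y,\dots,\theta^{j-1}y$. The local expressions $w_j$ define a meromorphic section of $\det F_j\otimes\Omega^1(D)^{\otimes j(j-1)/2}$. Hence
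$$\deg F_j=\lambda_1+\dots+\lambda_j-(m-2)j(j-1)/2=d_1+\dots+d_j,$$
and $F_j/F_{j-1}\cong\mathcal O(d_j)$. The filtration splits, because $H^1(\mathcal O(d_i-d_j))=0$ for $i<j$. By (F1), $\kappa(M)=\kappa$. ∎

**Proof of Theorem 1(a).** Suppose $M\in S_\kappa$. By (F3) and (F4), $M$ has an invariant flag whose quotients have the blocks as index vectors. The exponents of these quotients give the required distribution.

Conversely, given a distribution, realize each block by part (b), which also holds in rank one. Then take the direct sum. ∎

**Proof of Theorem 5.** Among the invariant subspaces of maximal slope, choose one of minimal dimension, and repeat in the quotient. This gives stable quotients of dimensions $n_i$ and non-increasing slopes $\mu_i$. Their index vectors are admissible by (F4). So each index of the $i$-th quotient differs from the mean $\mu_i$ by at most $(m-2)(n_i-1)/2$.

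Let $u$ be an index of the $i$-th quotient and $v$ an index of the $j$-th, with $i<j$. If $(m-2)(n-2)\le 3$, then
$$u-v\ge-(m-2)(n_i+n_j-2)/2\ge-3/2.$$
So $u-v\ge-1$ and $\operatorname{Ext}^1(\mathcal O(v),\mathcal O(u))=0$. The filtration of $\mathcal E_M^\vee$ given by (F3) therefore splits. ∎

## 4. Dimensions

Fix conjugacy classes $\mathcal C_k$. On $\mathfrak{gl}_n$ use the form $\langle A,B\rangle=\operatorname{tr}AB$, and put $T_k=\operatorname{Ad}(P_kP_{k-1}^{-1})$. A tangent vector to $\prod\mathcal C_k$ is described by
$$\delta_k=\operatorname{Ad}(P_{k-1})(dM_k\,M_k^{-1})\in\operatorname{im}(1-T_k)=\ker(1-T_k)^\perp.$$
The differential of the product map is $\sum\delta_k$. At an irreducible tuple its image is $\mathfrak{sl}_n$, by Schur's lemma. Hence the irreducible tuples in these classes with product $I$ form a smooth variety of dimension $\sum\dim\mathcal C_k-n^2+1$. Its tangent space is
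$$\Big\{(\delta_k):\ \delta_k\in\operatorname{im}(1-T_k),\ \sum\delta_k=0\Big\}.\tag{3}$$

Recall that $\dim\mathcal C_k\le n^2-n$, with equality exactly for *nonderogatory* classes, those with one Jordan block for each eigenvalue. Put
$$d(n)=(m-1)n^2-mn+1=2N+n^2-1.$$

**Lemma 6.** Let $(n,m)\ne(2,3)$. Then $X$ has pure dimension $d(n)$. The open subset $X^\circ$ of irreducible tuples of nonderogatory matrices is dense in $X$.

*Proof.* By Theorem 1(b), $X\ne\emptyset$. It is cut out in $GL_n^{m-1}$ by $mn-1$ equations, since one determinant condition is redundant. So every component has dimension at least $d(n)$. By the discussion above, $X^\circ$ has dimension $d(n)$ at each of its points, and the other irreducible tuples form a set of smaller dimension.

Consider tuples with composition factors of dimensions $n_1,\dots,n_r$, where $r\ge2$. Put $s=\sum_{i<j}n_in_j$. The flag depends on $s$ parameters, the diagonal blocks on at most $\sum d(n_i)$, and the remaining entries on at most $(m-1)s$. Now
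$$d(n)-\sum_i d(n_i)-ms=(m-2)s-(r-1),$$
which is positive unless $(n,m)=(2,3)$. So $X\setminus X^\circ$ contains no component of $X$. ∎

**Proof of Theorem 1(c).** Let $E=\bigoplus\mathcal O(d_j)$ with $d_j=-\kappa_{n+1-j}$. The logarithmic connections on $E$ with poles in $D$ form an affine space $\mathcal A$ over $H=H^0(\operatorname{End}E\otimes\Omega^1(D))$. Write the elements of $H$ as $\phi(z)\,dz/\prod_k(z-a_k)$, where $\phi_{ij}$ is a polynomial of degree at most $m-2+d_i-d_j$.

Let $\mathcal A_\varepsilon\subset\mathcal A$ consist of the connections with residue eigenvalues $\varepsilon_{kj}$. It is non-empty by (b). It is defined by $mn-1$ equations, since the sum of the traces of the residues is fixed. We claim that it has pure codimension $mn-1$.

The points at infinity of $\mathcal A_\varepsilon$ satisfy the leading homogeneous parts of its equations, which say that all $\phi(a_k)$ are nilpotent. By the projective dimension theorem, it suffices to find a subspace $H_0\subset H$ of dimension $mn-1$ that contains no non-zero $\phi$ with this property.

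Put $k(j)=1$ for odd $j$ and $k(j)=2$ for even $j$. The degree bounds for $\phi_{j,j+1}$ and $\phi_{j+1,j}$ are non-negative by admissibility, and their sum is $2m-4\ge m-1$. So there are polynomials $s_j,s_j'$ within these bounds with
$$s_js'_j=\prod_{k\ne k(j)}(z-a_k).$$
Let $H_0$ consist of the tridiagonal $\phi\in H$ with arbitrary diagonal and with
$$\phi_{j,j+1}=x_js_j,\qquad \phi_{j+1,j}=x_js_j'\qquad(x_j\in\mathbb C).$$
Its dimension is $n(m-1)+n-1=mn-1$.

Suppose $\phi\in H_0$ and all $\phi(a_k)$ are nilpotent. The characteristic polynomial of a tridiagonal matrix factors wherever a product $\phi_{i,i+1}\phi_{i+1,i}$ vanishes. Assume inductively that $x_i=0$ for $i<j$.

- For $k\ne k(j)$, the number $\phi_{jj}(a_k)$ is an eigenvalue of $\phi(a_k)$, so it is zero. Thus $\phi_{jj}$ has $m-1$ roots and vanishes identically.
- If $j<n$, the $2\times2$ block of $\phi(a_{k(j)})$ in positions $j,j+1$ contributes a factor of the characteristic polynomial. Its determinant $-x_j^2(s_js'_j)(a_{k(j)})$ therefore vanishes, and $x_j=0$.

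Hence $\phi=0$, which proves the claim.

A connection in $\mathcal A_\varepsilon$ and a basis of the fibre of $E$ at $0$ determine a monodromy tuple. By (F1) and (F2), this gives a holomorphic surjection $\mathcal A_\varepsilon\times GL_n\to S_\kappa$ whose fibres are free orbits of $\operatorname{Aut}E$. So $S_\kappa$ has pure dimension
$$n^2-mn+1+\sum_{i,j}\big[(m-1+d_i-d_j)_+-(1+d_i-d_j)_+\big].$$
Each diagonal term of the sum equals $m-2$. For $i<j$, the terms $(i,j)$ and $(j,i)$ add up to $2(m-2)-\min\{(d_i-d_j-1)_+,m-2\}$. The total is $d(n)-c(\kappa)$. ∎

## 5. A class that survives on every Zariski open set

Let $Z$ and $\nu$ be as in Theorem 4, so that $\dim Z=2\nu+n^2-1$. Choose constant matrices $E_k$ conjugate to the $L_k$, and put $C_k=e^{-2\pi iE_k}$. Over the function field $K=\mathbb C(Z)$, the matrix $M_k$ has the same Jordan form as $C_k$. Hence
$$M_k=g_kC_kg_k^{-1},\qquad L_k=g_kE_kg_k^{-1},\qquad g_k\in GL_n(K).$$
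Let $h\in H^2(\mathbb P^1)$ be the class of a point. Cohomology has complex coefficients.

**Proposition 7.** Every non-empty Zariski open subset of $Z$ contains a non-empty Zariski open $U$, on which the $g_k$ are regular and invertible, such that
$$\operatorname{ch}(\mathcal E|_{U\times\mathbb P^1})=n+(-\tau+\beta)h,\qquad \beta\in H^2(U),\qquad\beta^\nu\ne0.$$

*Proof.* Only finitely many elements of $K$ will occur. We shrink $U$ so that all the non-zero ones are regular and nowhere zero.

**Step 1: a 2-form of rank at least $2\nu$.** For invertible matrix functions $f,g$ put
$$(f|g)=\operatorname{tr}(f^{-1}df\wedge dg\,g^{-1}).$$
Expanding gives $(f|g)+(fg|g')=(f|gg')+(g|g')$. So the rule
$$(f,\alpha)(g,\alpha')=(fg,\ \alpha+\alpha'+(f|g))$$
defines a central extension of $GL(K)$ by the additive group of rational 2-forms on $Z$. Define $\omega$ by
$$\prod_{k=1}^m(g_k,0)(C_k,0)(g_k,0)^{-1}=(I,\omega).\tag{4}$$

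Put $R_k=\operatorname{Ad}(P_{k-1})(dg_k\,g_k^{-1})$ and $Y_k=dP_k\,P_k^{-1}$. Then
$$\delta_k=(1-T_k)R_k=Y_k-Y_{k-1},\qquad Y_0=Y_m=0.$$
The $k$-th factor in (4) is $(M_k,-(M_k|g_k))$. Moreover
$$-(M_k|g_k)=\operatorname{tr}(R_k\wedge\delta_k),\qquad (P_{k-1}|M_k)=\operatorname{tr}(Y_{k-1}\wedge\delta_k).$$
Thus $\omega=\sum_k\operatorname{tr}((Y_{k-1}+R_k)\wedge\delta_k)$.

Evaluate on two tangent vectors $v,v'$, marking values on $v'$ by a prime. Since $\sum\delta_k=0$ and $T_k$ is orthogonal,
$$\sum_k\langle Y'_{k-1},\delta_k\rangle=-\sum_k\langle Y_k,\delta'_k\rangle,\qquad\langle R'_k,\delta_k\rangle=-\langle T_kR_k,\delta'_k\rangle.$$
Using $Y_k+T_kR_k=Y_{k-1}+R_k$, we obtain
$$\omega(v,v')=2\sum_k\langle Y_{k-1}+R_k,\delta'_k\rangle.$$

Let $v$ lie in the kernel of $\omega$. By (3), there is $Q\in\mathfrak{gl}_n$ with $Y_{k-1}+R_k-Q\in\ker(1-T_k)$ for all $k$. Then
$$\delta_k=(1-T_k)(Q-Y_{k-1}).$$
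This recursion determines $v$ linearly from $Q$, and a scalar $Q$ gives $v=0$. So the kernel has dimension at most $n^2-1$. Hence $\omega$ has rank at least $2\nu$, and $\omega^\nu\ne0$ as a form.

**Step 2: $\omega$ is logarithmic.** The Steinberg group $\operatorname{St}(K)$ has generators $x_{ij}(a)$, for $i\ne j$ and $a\in K$. The relations are $x_{ij}(a)x_{ij}(b)=x_{ij}(a+b)$ and
$$[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)\quad(i\ne l),\qquad[x_{ij}(a),x_{kl}(b)]=1\quad(j\ne k,\ i\ne l).$$
Sending $x_{ij}(a)$ to the elementary matrix $e_{ij}(a)$ gives a surjection $\operatorname{St}(K)\to SL(K)$.

By Steinberg's theorem [Mi, §9], the kernel is generated by the symbols
$$\{u,v\}=[h_{12}(u),h_{13}(v)],\qquad u,v\in K^*.$$
Here $h_{ij}(u)$ is a fixed word whose arguments are Laurent polynomials in $u$. Its image is the diagonal matrix with $u$ in position $i$, $u^{-1}$ in position $j$, and $1$ elsewhere.

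After a permutation of the indices, each defining relation involves only upper unitriangular matrices. On such matrices $(f|g)=0$. So $x_{ij}(a)\mapsto(e_{ij}(a),0)$ defines a homomorphism $\psi$ from $\operatorname{St}(K)$ to our central extension. Commutators in a central extension do not depend on the lifts. Hence
$$\psi(\{u,v\})=(I,\ 2\,d\log u\wedge d\log v).$$

To work in $SL_{n+2}$, put
$$\tilde g_k=g_k\oplus(\det g_k)^{-1}\oplus1,\qquad\tilde E_k=E_k\oplus0\oplus(-\operatorname{tr}E_k).$$
Choose words $\gamma_k$ with image $\tilde g_k$. Choose words $c_k$ with arguments in $\mathbb C$ and image $e^{-2\pi i\tilde E_k}$. Since $\tau\in\mathbb Z$, the word
$$\xi=\prod_k\gamma_kc_k\gamma_k^{-1}$$
has image $I$. Conjugation does not depend on the lift, and the two added coordinates contribute nothing to (4). So $\psi(\xi)=(I,\omega)$.

Write $\xi=\prod_i\{u_i,v_i\}$ in $\operatorname{St}(K)$. Then
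$$\omega=2\sum_i d\log u_i\wedge d\log v_i.$$
Thus $\omega^\nu$ is a non-zero holomorphic form on $U$ with logarithmic poles on a normal crossings compactification. By Deligne's theorem [D2, 3.2.13–3.2.14], every such form has non-zero de Rham class. Therefore
$$[\omega]^\nu\ne0\quad\text{in }H^{2\nu}(U).\tag{5}$$

**Step 3: the clutching function.** We show that, as a topological bundle on $U\times S^2$, the bundle $\mathcal E$ is glued by the family of loops
$$\Phi(t)=\prod_ke^{-2\pi itL_k}=\prod_kg_ke^{-2\pi itE_k}g_k^{-1},\qquad0\le t\le1.$$

Take small closed discs $\Delta_k$ around the $a_k$. Let $B_+$ be the closure of $D_+\setminus\bigcup\Delta_k$, and let $B_-$ be the closure of its complement. On $B_+$ use the frame $f_+=I$. On $B_-$ outside the discs use the frame $f_-=I$, and extend it over $\Delta_k$ as follows.

Let $\ell$ be a branch of $\log(z-a_k)$ on $\Delta_k$ slit along the arc $(a_k,a_{k+1})$. The defining frame $\sigma_k$ on $\Delta_k$ has $f_+=e^{\ell L_k}$ and $f_-=e^{\ell L_k}P_{k-1}^{-1}$. Let $r$ be a retraction of $\Delta_k$ onto the arc $\partial\Delta_k\cap\overline{D_-}$. Then $P_{k-1}e^{-\ell(r(z))L_k}\sigma_k(z)$ is the required continuous extension.

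The transition matrix on $\partial B_+$ equals $P_k$ along $(a_k,a_{k+1})$. Along $\partial\Delta_k\cap D_+$ it equals
$$P_{k-1}e^{(\ell(z)-\ell(r(z)))L_k},$$
where the scalar in the exponent runs from $0$ to $-2\pi i$. So the transition loop is homotopic to $\prod_ke^{-2\pi it_kL_k}$ along a path of edges of the cube $[0,1]^m$. Deforming this path to the diagonal gives $\Phi$.

**Step 4: the Chern character.** The bundle glued by a family $\Psi$ of loops based at $I$ has Chern character $\text{rank}+b(\Psi)h$, with $b(\Psi)\in H^{\rm even}(U)$. The class $b$ is natural in $U$, homotopy invariant, and additive under products and direct sums of loops. By the Chern–Weil transgression formula, its component in $H^2(U)$ is $\pm[J(\Psi)]/8\pi^2$, where
$$J(\Psi)=\int_0^1\iota_{\partial_t}\eta(\Psi)\,dt,\qquad\eta(\Psi)=\tfrac13\operatorname{tr}(\Psi^{-1}d\Psi)^3.$$

For a word $w=\prod x_{ij}(a)$, define the path $\Psi_w(t)=\prod e_{ij}(ta)$. A defining relation gives a loop in a unitriangular group, up to a permutation of indices, and $\exp(s\log(\cdot))$ contracts this loop. So, after shrinking $U$, words that are equal in $\operatorname{St}(K)$ give families of paths that are homotopic with fixed endpoints.

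Since $SL(\mathbb C)$ is simply connected, $\Psi_{c_k}$ is homotopic to $e^{-2\pi it\tilde E_k}$. In $\Psi_\xi$ we may also deform each conjugating path $\Psi_{\gamma_k}(t)$ to $\tilde g_k$, through $\Psi_{\gamma_k}(s+(1-s)t)$. This keeps the endpoints of $\Psi_\xi$ fixed. Consequently, up to adding identity blocks,
$$\Phi(t)\oplus1\oplus e^{2\pi i\tau t}\ \simeq\ \Psi_\xi\ \simeq\ \prod_i\Psi_{\{u_i,v_i\}}.$$

Each factor on the right is pulled back by $(u_i,v_i):U\to(\mathbb C^*)^2$, and $(\mathbb C^*)^2$ has no cohomology above degree 2. Hence $b(\Phi)$ has no components above degree 2. This gives the stated form of $\operatorname{ch}\mathcal E$, with $\beta=\pm[J(\Psi_\xi)]/8\pi^2$.

It remains to identify $\beta$. Direct expansion gives the Polyakov–Wiegmann identity $\eta(fg)=\eta(f)+\eta(g)-d(f|g)$. For paths starting at $I$, it implies
$$J(\Psi\Psi')\equiv J(\Psi)+J(\Psi')-(\Psi(1)|\Psi'(1))$$
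modulo exact forms. Also $J(e_{ij}(ta))=0$. By induction on the length of $w$, the form $-J(\Psi_w)$ is congruent to the second component of $\psi(w)$.

Taking $w=\xi$ gives $\beta=\pm[\omega]/8\pi^2$. Now (5) completes the proof. ∎

## 6. Zariski density

Let $U$ be as in Proposition 7. The rows $e_{k1},\dots,e_{kn}$ of $(z-a_k)^{E_k}g_k^{-1}$ form a frame of $\mathcal E$ near $U\times\{a_k\}$. Given integers $\lambda_{kj}$, let $\mathcal E'$ be the bundle on $U\times\mathbb P^1$ obtained by replacing these frames with $(z-a_k)^{\lambda_{kj}}e_{kj}$.

**Proposition 8.** Let $r,s\ge1$ satisfy $r-s=\chi(\mathcal E'_M)$ and $rs\le\nu$. Then $h^0(\mathcal E'_M)\ge r$ for some $M\in U$.

*Proof.* Changing one $\lambda_{kj}$ by $1$ changes the class of the bundle by $\pm[\mathcal O_{U\times\{a_k\}}]$, whose Chern character is $\pm h$. So $\operatorname{ch}\mathcal E'=n+(\deg\mathcal E'_M+\beta)h$.

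By (F4), only finitely many splitting types of $\mathcal E_M$ occur on $U$. So there is $l>0$ with $H^1(\mathcal E'_M(l\infty))=0$ for all $M\in U$. Let $\pi$ be the projection to $U$, and consider the map of vector bundles
$$A=\pi_*\mathcal E'(l\infty)\longrightarrow B=\pi_*\big(\mathcal E'(l\infty)/\mathcal E'\big).$$
Its kernel at $M$ is $H^0(\mathcal E'_M)$, and $\operatorname{rk}A-\operatorname{rk}B=r-s$.

The frame $f_-=I$ at infinity trivializes $B$. The Riemann–Roch theorem for families gives $\operatorname{ch}A=\operatorname{rk}A+\beta$. Hence the total Chern class of $B-A$ is $e^{-\beta}$.

Suppose the kernel has dimension less than $r$ everywhere on $U$. Then the Thom–Porteous class [ACGH, II.4] vanishes. But this class is
$$\det\big(c_{s+j-i}(B-A)\big)_{1\le i,j\le r}=(-\beta)^{rs}\prod_{i=0}^{r-1}\frac{i!}{(s+i)!},$$
which is non-zero because $rs\le\nu$. ∎

**Proof of Theorem 2.** Write $\rho_{kj}=\varepsilon_{kj}+\lambda_{kj}$ with non-resonant $\varepsilon_{kj}$ and integers $\lambda_{kj}$. Renumber so that $\lambda_{k1}\le\dots\le\lambda_{kn}$. Let $E_k$ be the lower bidiagonal matrix with diagonal $\varepsilon_{k1},\dots,\varepsilon_{kn}$ and ones on the subdiagonal. It is nonderogatory.

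Let $W\subset X$ be non-empty and Zariski open. By Lemma 6, $W$ meets a component $Z$ of $X^\circ$, and for this component $\nu=N\ge1$. Take $U\subset W\cap Z$ as in Proposition 7 and form $\mathcal E'$.

In the new frame at $a_k$, with $t=z-a_k$, the matrix of $\theta$ has entries
$$\lambda_{ki}\delta_{ij}+t^{\lambda_{ki}-\lambda_{kj}}(E_k)_{ij}.$$
It is holomorphic and lower triangular, with diagonal $\rho_{k1},\dots,\rho_{kn}$. So $\mathcal E'_M$ is a lattice with exponents $\rho_{kj}$. By (1),
$$\deg\mathcal E'_M=-(m-2)n(n-1)/2,\qquad\chi(\mathcal E'_M)=1-N.$$
Proposition 8 with $r=1$ and $s=N$ gives $M\in U$ and a non-zero section $y$ of $\mathcal E'_M$.

The constant vectors $c$ with $y_+c=0$ form a proper invariant subspace. Since $M$ is irreducible, the entries of $y_+$ are linearly independent. So the Wronskian $y\wedge\theta y\wedge\dots\wedge\theta^{n-1}y$ is a non-zero holomorphic section of
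$$\det\mathcal E'_M\otimes\Omega^1(D)^{\otimes n(n-1)/2}.$$
This line bundle has degree zero, so the Wronskian vanishes nowhere. Thus $y$ is cyclic, and $M\in W$ is the monodromy of an equation with exponents $\rho_{kj}$. ∎

**End of the proof of Theorem 1.** An equation with given exponents, together with a basis of solutions, is a point of the connected manifold $\mathbb C^N\times GL_n$. The monodromy map is holomorphic, so the Zariski closure of its image is irreducible. By Theorem 2, this closure is $X$.

If $\kappa$ is admissible, then $S_\kappa$ is Zariski dense by part (b) and Theorem 2. Otherwise $S_\kappa\subset X\setminus X^\circ$ by (F4), so it is not dense. ∎

## 7. Non-definability

We use the definable Chow theorem of Peterzil and Starchenko [PS]: *a definable closed complex analytic subset of an affine algebraic variety is algebraic.*

**Proof of Corollary 3.** Write $\tau=qn+r$ with $0\le r<n$. The balanced vector $\kappa^0$, with $r$ entries $q+1$ and $n-r$ entries $q$, is admissible. Outside the excluded cases there is a second admissible vector:

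- If $\kappa^0$ has three equal entries $x,x,x$, replace them by $x+1,x,x-1$ and reorder.
- If $n=4$ and $r=2$, take $(q+2,q+1,q,q-1)$.
- If $n=3$ and $m\ge4$, take $(q+1,q+1,q-1)$ for $r=1$ and $(q+2,q,q)$ for $r=2$.
- If $n=2$, take $(q+1,q-1)$ for $r=0$, $m\ge4$, and $(q+2,q-1)$ for $r=1$, $m\ge5$.

We may shrink $W$ and assume that it is affine. By Theorem 1(d), $S_\kappa\cap W$ is Zariski dense in $W$ for every admissible $\kappa$. By (2), $S_{\kappa^0}$ is defined by $h^0(\mathcal E_M(q-1))=h^1(\mathcal E_M(q))=0$. So its complement is closed analytic.

Suppose $S_{\kappa^0}\cap W$ is definable. Then $W\setminus S_{\kappa^0}$ is a proper algebraic subset of $W$. But it contains the Zariski dense set belonging to a second admissible vector, a contradiction.

Suppose $S_\kappa\cap W$ is definable for an admissible $\kappa\ne\kappa^0$. This set is a difference of closed analytic sets, so its Euclidean closure in $W$ is analytic. The closure is also definable, hence algebraic, hence equal to $W$. But it misses the non-empty open set $S_{\kappa^0}\cap W$, a contradiction. ∎

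**Proof of Theorem 4.** Apply Proposition 8 to $\mathcal E'=\mathcal E((l-1)a_m)$, for which $\chi=nl-\tau=r-s$. Every non-empty Zariski open subset of $Z$ then contains a point with $h^0(\mathcal E'_M)\ge r$, or equivalently $h^1(\mathcal E'_M)\ge s$. By (2), this is the first assertion.

Now let $\tau=0$ and $\nu\ge1$. Taking $l=0$ and $r=s=1$ shows that the closed analytic set $\{M\in Z:\kappa(M)\ne0\}$ is Zariski dense. If it is definable, then it is algebraic in each affine open subset of $Z$, and so it equals $Z$. ∎
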